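\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{im}}

\title[Equivariant Ulrich sheaves]{Equivariant Ulrich sheaves\\ supported on hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In characteristic $0$ we construct a $\GL_{N+1}$--covariant matrix of linear forms whose determinant is a power of the universal form of degree $d$ on $\bP^N$. Hence every hypersurface is the set--theoretic support of an Ulrich sheaf which is equivariant under all its linear symmetries. For $d\ge3$ the logarithm of the least size of such a covariant matrix has order $N^2\log d$.
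\end{abstract}

\maketitle

\section{Introduction}
Let $V$ be a vector space of dimension $n=N+1\ge2$ over a field $k$ of characteristic $0$. We denote by $\bP^N$ the space of lines in $V$ and by $S_d$ the space of forms of degree $d\ge2$ on $V$.

A non--zero coherent sheaf on $\bP^N$ whose support $X$ has codimension $c$ is called {\sl Ulrich} if it has a linear resolution of length $c$. If $X$ is smooth and its ideal annihilates the sheaf, one obtains the usual Ulrich bundles on $X$, i.e. the aCM bundles with the largest possible number of generators. D. Eisenbud and F.--O. Schreyer asked in \cite{E--S} which varieties support an Ulrich sheaf, and how small such a sheaf can be. C. Anghel has recently found smooth surfaces without Ulrich bundles (see \cite{An}).

On special varieties, Ulrich bundles can be classified. For instance, G. Casnati, M. Filip and F. Malaspina show in \cite{C--F--M} that those of rank $2$ on the del Pezzo threefold of degree $7$ are twisted pull--backs from $\bP^2$ or $\bP^3$. When a group acts, one looks for equivariant examples. They exist on Grassmannians (see \cite{C--MR}), while most flag varieties of type $A$, minimally embedded, have no irreducible homogeneous Ulrich bundle (see \cite{C--C--H--MR--W}).

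For a hypersurface $\{f=0\}$ the problem is to write a power of $f$ as the determinant of a matrix of linear forms. Two methods are relevant here.

The first one is due to J. Backelin and J. Herzog (see \cite{B--H}, \cite{H--U--B}, \cite{B--E--S}). From an expression of $f$ as a sum of $s$ products of linear forms, they obtain over $\overline k$ a matrix of size $d^{s-1}$. This works for every $f$, but the matrix depends on the chosen expression, which need not be preserved by the symmetries of $f$. Moreover $s\ge\binom{N+d}{d}/nd$ for general $f$, by a count of parameters.

The second one was developed by L. Manivel in \cite{Ma}. One takes representations $U$, $U'$ of the same dimension of a group acting on $V$, and an equivariant linear map $V\to\Hom(U,U')$ whose general value is invertible. Its determinant defines an invariant hypersurface, and its cokernel is an equivariant Ulrich sheaf on an infinitesimal neighbourhood of that hypersurface. Here the symmetries are preserved, but $U$ and $U'$ have to be found case by case.

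We prove that the second method reaches every invariant hypersurface, for every group. In fact one pair of representations of $\GL(V)$ works for all forms of degree $d$ at once.

\medbreak
\noindent
{\bf Theorem A.}
{\it For each $N\ge1$ and $d\ge2$ there are representations $U_-$, $U_+$ of $\GL(V)$ of the same dimension
$$
m=rd\le 2^N(d-1)^{N(N+1)/2}
$$
and a map $M\colon V\times S_d\to\Hom(U_-,U_+)$, all defined over $\bQ$, with the following properties.
\begin{enumerate}
\item $M(x,f)$ is linear in $x$ and affine linear in $f$.
\item $M(gx,gf)=gM(x,f)g^{-1}$ for each $g\in\GL(V)$.
\item $\det M(x,f)=f(x)^r$ in suitable bases.
\item The entries of $f(x)^{N(d-1)+1}M(x,f)^{-1}$ are polynomials in $x$ and $f$.
\end{enumerate}
}
\medbreak

We write $r(N,d)$ for the exponent $r$ above. It is computed in Section \ref{sMatrix}. Since the construction does not depend on coordinates, it can be carried out equivariantly and in families.

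\medbreak
\noindent
{\bf Theorem B.}
{\it The following assertions hold.
\begin{enumerate}
\item Let $H\subseteq\GL(V)$ be any algebraic subgroup and let $f_1,\dots,f_c$, $c\le N$, be a regular sequence of $H$--semi--invariant forms of degrees $d_j\ge2$. Then $\{f_1=\dots=f_c=0\}$ is the set--theoretic support of an $H$--equivariant Ulrich sheaf of degree $\prod_j d_j\,r(N,d_j)$, which is annihilated by each $f_j^{N(d_j-1)+1}$.
\item Let $T$ be a noetherian $\bQ$--scheme, $\cV$ a vector bundle of rank $n$ and $\calL$ a line bundle on $T$. Let $X\subseteq\bP(\cV)$ be defined by a nowhere vanishing section of $S^d\cV^\vee\otimes\calL$. Then $X$ is the set--theoretic support of a canonical $T$--flat sheaf, compatible with base change, which is Ulrich of degree $d\,r(N,d)$ on every fibre.
\end{enumerate}
}
\medbreak

A triple satisfying (2) and (3) of Theorem A for some $r\ge1$, with $M$ linear in $x$ and polynomial in $f$, will be called a {\sl covariant formula}. The quadratic exponent in Theorem A cannot be avoided.

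\medbreak
\noindent
{\bf Theorem C.}
{\it Let $d\ge3$ and $q:=\lfloor n/4\rfloor$. Each covariant formula has size at least $(3d/7)^{\lfloor q^2/4\rfloor}$. Hence the least size of a covariant formula lies between $d^{\gamma N^2}$ and $d^{2N^2}$, where $\gamma>0$ is an absolute constant.}
\medbreak

These results have a limitation. As in the general setting of \cite{Ma}, our sheaves are annihilated by a power of $f$, and we do not prove that they are annihilated by $f$. The sheaves in \cite{B--H} do have this stronger property. Thus Theorem A bounds the exponent of a determinantal power of $f$, but it does not bound the Ulrich complexity in the sense of \cite{B--E--S}, and Theorem B does not produce Ulrich bundles on $X$ itself.

The idea of the proof is the following. If $\partial$ is the differential of an exact complex of Euclidean spaces and $\partial^\dagger$ is its adjoint, then $\partial+\partial^\dagger$ maps the odd part isomorphically onto the even part. This is classical finite--dimensional Hodge theory, whose use for equivariant complexes goes back at least to B. Kostant (see \cite{Ko}). We apply it to the equivariant pure resolution of D. Eisenbud, G. Fl\o ystad and J. Weyman (see \cite{E--F--W}) whose maps have degrees $1,d-1,1,d-1,\dots$. The adjoint of a map of degree $d-1$ is naturally a polynomial in a {\sl linear form} $\xi$. After multiplying it by $\xi(x)$, we can replace $\xi^d$ with an arbitrary form $f$. Covariance then forces the determinant to depend only on $f(x)$.

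Section \ref{sFacts} contains what we need on pure resolutions. We define $M$ in Section \ref{sMatrix} and compute its determinant in Section \ref{sDet}, where Theorem A is proved. Theorems B and C are proved in Sections \ref{sSheaves} and \ref{sLower} respectively.

\section{Some facts on pure resolutions}
\label{sFacts}
Theorem A is preserved by extension of scalars, so in Sections \ref{sFacts}, \ref{sMatrix} and \ref{sDet} we take $k=\bQ$. We fix a basis $e_0,\dots,e_N$ of $V$ with dual basis $x_0,\dots,x_N$, and we set $S:=k[x_0,\dots,x_N]$. The group $\GL(V)$ acts on $S$ by $(gf)(x)=f(g^{-1}x)$.

Let $\alpha=(\alpha_1,\dots,\alpha_n)$ be a partition. The Schur module $\mathbb S_\alpha V^\vee$ is a subrepresentation of $(V^\vee)^{\otimes|\alpha|}$. Weyl's formula reads
\begin{equation}
\label{Weyl}
\dim\mathbb S_\alpha V^\vee=\prod_{1\le a<b\le n}\frac{\alpha_a-\alpha_b+b-a}{b-a}.
\end{equation}
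Moreover, the degree in $x_0$ of each weight vector lies between $\alpha_n$ and $\alpha_1$. We refer to \cite{F--H} for these facts and for Weyl's character formula.

The only other ingredient is the following result (see \cite{E--F--W}, Section 3).

\begin{theorem}
\label{tEFW}
Let $0=a_0<a_1<\dots<a_n$ be integers. For $0\le i\le n$ let $\alpha(i)$ be the partition such that
$$
\{\ \alpha(i)_j+n-j\ \vert\ 1\le j\le n\ \}=\{\ a_n-a_l\ \vert\ 0\le l\le n,\ l\ne i\ \},
$$
and set $U_i:=\mathbb S_{\alpha(i)}V^\vee$. Then there is a $\GL(V)$--equivariant graded free resolution
$$
0\longrightarrow U_n\otimes S(-a_n)\stackrel{\partial_n}\longrightarrow\dots\stackrel{\partial_2}\longrightarrow U_1\otimes S(-a_1)\stackrel{\partial_1}\longrightarrow U_0\otimes S
$$
of an $S$--module of finite length.
\end{theorem}

From now on we take
$$
a_{2j}:=jd,\qquad a_{2j+1}:=jd+1.
$$
Evaluation at $x\in V$ gives maps $\partial_i(x)\colon U_i\to U_{i-1}$. They are linear in $x$ for odd $i$, and homogeneous of degree $d-1$ for even $i$. Equivariance means that
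\begin{equation}
\label{equiv}
\partial_i(gx)=g\,\partial_i(x)\,g^{-1}.
\end{equation}
The resolution becomes split exact after localizing at any point $x\ne0$. Thus
\begin{equation}
\label{seqFibre}
0\longrightarrow U_n\stackrel{\partial_n(e_0)}\longrightarrow U_{n-1}\longrightarrow\dots\stackrel{\partial_1(e_0)}\longrightarrow U_0\longrightarrow0
\end{equation}
is exact.

Let $\tau(t)\in\GL(V)$ fix $e_0$ and multiply $e_1,\dots,e_N$ by $t^{-1}$. Until the end of Section \ref{sDet}, {\sl weight} means weight with respect to $\tau$. Hence $x_0$ has weight $0$, and $x_1,\dots,x_N$ have weight $1$.

\begin{lemma}
\label{lWeights}
The weights of $\bigoplus_iU_i$ lie in an interval of length $w:=N(d-1)$.
\end{lemma}
\begin{proof}
We have $|\alpha(i)|=|\alpha(0)|+a_i$. Hence, after subtracting $|\alpha(0)|$, the weights of $U_i$ lie between $a_i-\alpha(i)_1$ and $a_i-\alpha(i)_n$.

Now $\alpha(0)_1=a_n-n$, and $\alpha(i)_1=a_n-n+1$ for $i\ge1$. Thus the first number is at least $n-a_n$. Similarly $\alpha(i)_n=0$ for $i<n$, and $\alpha(n)_n=a_n-a_{n-1}$. Thus the second number is at most $a_{n-1}$. The statement follows from $a_n+a_{n-1}=Nd+1$.
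\end{proof}

\section{The universal matrix}
\label{sMatrix}
We set
$$
U_-:=\bigoplus_{i\ \mathrm{odd}}U_i,\qquad U_+:=\bigoplus_{i\ \mathrm{even}}U_i.
$$
These spaces have the same dimension $m$, by Sequence \eqref{seqFibre}. Formula \eqref{Weyl} gives
\begin{equation}
\label{size}
m=\frac1{1!\,2!\cdots N!}\ \sum_{i\ \mathrm{odd}}\ \prod_{\substack{0\le j<l\le n\\ j,l\ne i}}(a_l-a_j).
\end{equation}

\begin{lemma}
\label{lSize}
We have $m\le2^N(d-1)^{N(N+1)/2}$.
\end{lemma}
\begin{proof}
Each product in Equality \eqref{size} has $\binom n2$ factors, and $a_l-a_j\le(d-1)(l-j)$. Moreover
$$
\prod_{\substack{0\le j<l\le n\\ j,l\ne i}}(l-j)=\frac{1!\,2!\cdots n!}{i!\,(n-i)!}.
$$
Thus $\dim U_i\le\binom ni(d-1)^{\binom n2}$, and it suffices to sum over odd $i$.
\end{proof}

Endow each tensor power of $V^\vee$ with the scalar product for which the monomial basis is orthonormal. By restriction we obtain a positive definite form on each $U_i$, and we declare distinct $U_i$'s orthogonal. We denote adjoints by $\dagger$. The adjoint of the action of $g\in\GL(V)$ is the action of the transposed matrix $g^T$.

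For $\xi\in V^\vee$ let $\xi^\sharp\in V$ be the vector with the same coordinates. Then $(g\xi)^\sharp=(g^T)^{-1}\xi^\sharp$, so Equality \eqref{equiv} yields
\begin{equation}
\label{equivAdjoint}
\partial_i\big((g\xi)^\sharp\big)^\dagger=\big((g^T)^{-1}\,\partial_i(\xi^\sharp)\,g^T\big)^\dagger=g\,\partial_i(\xi^\sharp)^\dagger\,g^{-1}.
\end{equation}

Let $i<n$ be odd. The expression $\xi(x)\,\partial_{i+1}(\xi^\sharp)^\dagger$ is linear in $x$ and homogeneous of degree $d$ in $\xi$. In characteristic $0$, a homogeneous polynomial of degree $d$ in $\xi$ is in a unique way a linear function of $\xi^d\in S_d$. Hence there is a unique bilinear map
$$
B_i\colon V\times S_d\longrightarrow\Hom(U_i,U_{i+1})\qquad\text{with}\qquad B_i(x,\xi^d)=\xi(x)\,\partial_{i+1}(\xi^\sharp)^\dagger .
$$
If $n$ is odd we set $B_n:=0$.

\begin{definition}
Let $A(x):=\sum_{i\ \mathrm{odd}}\partial_i(x)$ and $B(x,f):=\sum_{i\ \mathrm{odd}}B_i(x,f)$. The {\sl universal matrix} is
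$$
M(x,f):=A(x)+B(x,f)\in\Hom(U_-,U_+).
$$
\end{definition}

For a non--zero scalar $s$, let $\sigma(s)$ be the automorphism of $\bigoplus_iU_i$ acting on $U_i$ as $s^{\lfloor i/2\rfloor}$. It commutes with $\GL(V)$.

\begin{proposition}
\label{pCovariant}
The maps $A$ and $B$ are $\GL(V)$--equivariant. Moreover
\begin{equation}
\label{covariance}
M(gx,s\cdot gf)=\big(\sigma(s)g\big)\,M(x,f)\,\big(\sigma(s)g\big)^{-1}.
\end{equation}
\end{proposition}
\begin{proof}
The assertion on $A$ is Equality \eqref{equiv}. We have $(g\xi)(gx)=\xi(x)$, so Equality \eqref{equivAdjoint} gives $B(gx,gf)=gB(x,f)g^{-1}$ when $f=\xi^d$. The same holds for every $f$, because the powers $\xi^d$ span $S_d$.

Finally, $A$ maps $U_{2j+1}$ to $U_{2j}$ and $B$ maps it to $U_{2j+2}$. Thus conjugation by $\sigma(s)$ fixes $A$ and multiplies $B$ by $s$.
\end{proof}

Rational points are dense in all the varieties involved. Hence Equality \eqref{covariance} holds for points with values in any $\bQ$--algebra.

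\section{The determinant of the universal matrix}
\label{sDet}
We first deal with the point $e_0$ and the multiples of $x_0^d$. Let $s$ be a variable and $M_0:=M(e_0,sx_0^d)$.

\begin{lemma}
\label{lHodge}
There are an integer $r\ge0$ and bases of $U_-$, $U_+$ over $\bQ$ in which $M_0$ is diagonal, with $r$ entries equal to $s$ and $m-r$ entries equal to $1$.
\end{lemma}
\begin{proof}
Let $D:=\sum_i\partial_i(e_0)$. Since $x_0^\sharp=e_0$ and $x_0(e_0)=1$, the map $M_0$ is the restriction of $D+sD^\dagger$ to $U_-$.

Sequence \eqref{seqFibre} gives $\ker D=\im D$. Let $Z_\pm$ be the intersection of this space with $U_\pm$. The scalar product is positive definite, thus $U_\pm=Z_\pm\oplus Z_\pm^\perp$.

The map $D$ vanishes on $Z_-$ and induces isomorphisms $Z_-^\perp\to Z_+$ and $Z_+^\perp\to Z_-$. The map $D^\dagger$ vanishes on $Z_-^\perp$, which is orthogonal to $\im D$. It induces an isomorphism $Z_-\to Z_+^\perp$, adjoint to the second one above. Therefore $M_0$ is the direct sum of
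$$
D\colon Z_-^\perp\longrightarrow Z_+\qquad\text{and}\qquad sD^\dagger\colon Z_-\longrightarrow Z_+^\perp .
$$
The statement holds with $r:=\dim Z_-$.
\end{proof}

We keep these bases. Next we show that the other coefficients of $f$ do not affect the determinant at $e_0$. Let $R$ be the polynomial ring over $\bQ$ in the coefficients of the universal form $f$, and let $s:=f(e_0)\in R$.

\begin{lemma}
\label{lTriangular}
We have $\det M(e_0,f)=s^r$. Moreover the entries of $s^{w+1}M(e_0,f)^{-1}$ belong to $R$.
\end{lemma}
\begin{proof}
Write $f=sx_0^d+f^{(1)}+\dots+f^{(d)}$, where $f^{(l)}$ has degree $l$ in $x_1,\dots,x_N$. Then $\tau(t)f^{(l)}=t^lf^{(l)}$ and $\tau(t)e_0=e_0$. By Proposition \ref{pCovariant}, the map $M_0$ commutes with $\tau(t)$ and
$$
\tau(t)\,B(e_0,f^{(l)})\,\tau(t)^{-1}=t^lB(e_0,f^{(l)}).
$$
In other words $M_0$ preserves weights, while $B(e_0,f^{(l)})$ raises them by $l$.

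Over $R[s^{-1}]$ we can write
$$
M(e_0,f)=M_0(1+\nu),\qquad \nu:=M_0^{-1}\sum_{l=1}^dB(e_0,f^{(l)}).
$$
The endomorphism $\nu$ strictly raises weights. Thus $\det(1+\nu)=1$, and Lemma \ref{lHodge} gives the first assertion.

Lemma \ref{lWeights} implies $\nu^{w+1}=0$, whence
$$
M(e_0,f)^{-1}=\sum_{j=0}^w(-\nu)^jM_0^{-1}.
$$
The second assertion follows, because $sM_0^{-1}$ and $s\nu$ have entries in $R$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Assertion (1) holds by definition. Assertion (2) is contained in Proposition \ref{pCovariant}, and the bound on $m$ is Lemma \ref{lSize}.

Let $P:=R[x_0,\dots,x_N]$ and $x:=\sum x_ie_i$. Define $g\in\SL_n(P[x_0^{-1}])$ by
$$
ge_0=x,\qquad ge_1=x_0^{-1}e_1,\qquad ge_j=e_j\quad\text{for $j\ge2$.}
$$
Equality \eqref{covariance} gives
$$
M(x,f)=g\,M(e_0,g^{-1}f)\,g^{-1},
$$
and $(g^{-1}f)(e_0)=f(x)$. The group $\SL_n$ has no non--trivial characters, so $g$ acts on $U_\pm$ with determinant $1$. Lemma \ref{lTriangular} thus yields $\det M(x,f)=f(x)^r$, which is (3). Comparing degrees in $x$ we obtain $m=rd$. In particular $r\ge1$.

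By the same lemma, the entries of $f(x)^{w+1}M(x,f)^{-1}$ lie in $P[x_0^{-1}]$. By (3) they also lie in $P[f(x)^{-1}]$. The elements $x_0$ and $f(x)$ are coprime in the factorial ring $P$, so the intersection of these two rings is $P$. This proves (4).
\end{proof}

\begin{example}
Equality \eqref{size} gives $r(N,2)=2^{N-1}$. In this case the resolution is the Koszul complex, and $U_\pm$ are the even and odd parts of the exterior algebra, as in the classical construction of Clifford modules. For small $N$ we obtain
$$
r(1,d)=1,\qquad r(2,d)=d,\qquad r(3,d)=\frac{d^3(d-1)}2.
$$
\end{example}

\section{Invariant hypersurfaces and families}
\label{sSheaves}
We return to an arbitrary field $k$ of characteristic $0$.

\begin{proof}[Proof of Theorem B]
We start with assertion (1) for a single form $f\ne0$ of degree $d$. There is a character $\chi$ of $H$ with $gf=\chi(g)f$. Let $g\in H$ act on $U_\pm$ as $\sigma(\chi(g)^{-1})g$. Equality \eqref{covariance} with $s=\chi(g)^{-1}$ shows that the complex
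$$
C(f)\colon\qquad U_-\otimes S(-1)\stackrel{M(x,f)}\longrightarrow U_+\otimes S
$$
is $H$--equivariant. By Theorem A its determinant is $f^r$, and its cokernel is annihilated by $f^{N(d-1)+1}$.

Now let $C_j:=C(f_1)\otimes_S\dots\otimes_SC(f_j)$ and $E_j:=H_0(C_j)$. The complex $C_j$ is linear and equivariant, and has length $j$. The module $E_j$ is the tensor product of the $j$ cokernels. Hence its support is $\{f_1=\dots=f_j=0\}$, and it is annihilated by the stated powers of $f_1,\dots,f_j$.

We claim that $C_j$ is a resolution of $E_j$. This is clear for $j=1$. Assume it for $j-1$. Then $E_{j-1}$ has codimension $j-1$ and a free resolution of length $j-1$, so it is Cohen--Macaulay. Its associated primes are therefore the minimal primes of $(f_1,\dots,f_{j-1})$, and $f_j$ is not a zero divisor on it. Multiplying by the adjugate matrix, we see that $M(x,f_j)$ remains injective after tensoring with $E_{j-1}$. This proves the claim.

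Thus the sheaf associated to $E_c$ is Ulrich and $H$--equivariant. Let $m_j:=d_j\,r(N,d_j)$. The Hilbert series of $E_c$ is $m_1\cdots m_c/(1-t)^{n-c}$, which gives the degree.

We now prove (2). Let $\pi\colon\bP(\cV)\to T$ be the bundle of lines in $\cV$ and set
$$
\cU_i:=\mathbb S_{\alpha(i)}\cV^\vee\otimes\calL^{\otimes\lfloor i/2\rfloor}.
$$
Let $\cU_-$ and $\cU_+$ be the sums of the $\cU_i$ over odd and even $i$ respectively. On an open set where $\cV$ and $\calL$ are trivialized, the given section is a form $f$ with coefficients in $\cO_T$, so $M(x,f)$ is defined. By Equality \eqref{covariance} these matrices are compatible with all changes of trivialization. Hence they glue to a morphism
$$
\varphi\colon\pi^*\cU_-\otimes\cO_{\bP(\cV)}(-1)\longrightarrow\pi^*\cU_+ ,
$$
whose formation commutes with base change.

Locally $\det\varphi=f^r$, thus the cokernel $\cE$ of $\varphi$ has support $X$, and $\varphi$ is injective on each fibre of $\pi$. By the local criterion for flatness, $\varphi$ is injective and $\cE$ is flat over $T$. On each fibre, $\cE$ is the Ulrich sheaf constructed in the first part of the proof.
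\end{proof}

\section{The size of covariant formulas}
\label{sLower}
For a set $L=\{l_1<\dots<l_j\}\subseteq\bZ$ we write
$$
|L|:=l_1+\dots+l_j,\qquad \Delta_L:=\det\big(t_a^{l_b}\big)_{1\le a,b\le j}.
$$

\begin{definition}
Let $c$ be a non--zero, finitely supported, integer--valued function on the subsets of $\bZ$ with $j$ elements. We call $c$ {\sl admissible of order $j$} if the following conditions hold.
\begin{itemize}
\item There is an integer $p$ such that $|L|\equiv p\pmod d$ when $c(L)>0$, and $|L|\equiv p+1\pmod d$ when $c(L)<0$.
\item The Laurent polynomial $F_c:=\sum_Lc(L)\Delta_L$ vanishes for $t_1=1$.
\end{itemize}
We denote by $\min c$ and $\max c$ the least and the greatest integer belonging to some $L$ with $c(L)\ne0$.
\end{definition}

\begin{lemma}
\label{lAdmissible}
Let $c$ be admissible of order $j\ge2$.
\begin{enumerate}
\item We have $\max c-\min c\ge(j-1)d/2$.
\item Let $v$ be either $\min c$ or $\max c$. Set $c'(L):=c(L\cup\{v\})$ if $v\notin L$, and $c'(L):=0$ otherwise. Then $c'$ is admissible of order $j-1$.
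\end{enumerate}
\end{lemma}
\begin{proof}
Let $\delta:=4\pi/((j-1)d)$ and $\zeta:=e^{2\pi\mathrm i/d}$. We substitute $t_a=e^{\mathrm i(a-1)\delta}$, so that $t_1=1$. Then $\Delta_L$ becomes a Vandermonde determinant, equal to
$$
\prod_{a<b}\big(e^{\mathrm i\delta l_b}-e^{\mathrm i\delta l_a}\big)=(2\mathrm i)^{\binom j2}\,\zeta^{|L|}\prod_{a<b}\sin\frac{\delta(l_b-l_a)}2 .
$$
If (1) fails, all these sines are positive whenever $c(L)\ne0$. The vanishing of $F_c$ then takes the form $P_+=\zeta P_-$, where $P_\pm$ are non--negative real numbers, not both zero. This is impossible, because $\zeta$ is not a positive real number.

In (2), the function $c'$ is non--zero and satisfies the first condition with $p-v$ in place of $p$. The integer $v$ occupies the same position in all the sets $L\ni v$ with $c(L)\ne0$. Hence the coefficient of $t_j^v$ in $F_c$ is $\pm F_{c'}$, which gives the second condition.
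\end{proof}

\begin{proof}[Proof of Theorem C]
We may assume $k$ algebraically closed. Let $(U,U',M)$ be a covariant formula of size $m$.

The irreducible representations of $\GL(V)$ are indexed by the subsets $L\subseteq\bZ$ with $n$ elements. The one indexed by $L$ has character $\Delta_L/\Delta_{\{0,\dots,N\}}$, and a scalar $t$ acts on it as $t^{|L|-\binom n2}$. Its dimension is
\begin{equation}
\label{dimL}
\prod_{a<b}\frac{l_b-l_a}{b-a}.
\end{equation}
Each factor in this product is at least $1$.

The subgroup $\GL_N$ acting on $\langle e_1,\dots,e_N\rangle$ fixes $e_0$ and $x_0^d$. Thus $\psi:=M(e_0,x_0^d)$ is a $\GL_N$--equivariant isomorphism $U\to U'$.

For $p\in\bZ/d\bZ$, let $U^{(p)}$ and $U'^{(p)}$ be the summands on which each $d$--th root of unity $\eta$ acts as $\eta^p$. Such an $\eta$ acts trivially on $S_d$, and $M$ is linear in $x$. Covariance therefore implies that $\psi$ maps $U^{(p)}$ isomorphically onto $U'^{(p+1)}$.

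Choose $p$ with $U^{(p)}\ne0$. Let $c_n(L)$ be the multiplicity of the representation indexed by $L$ in $U^{(p)}$, minus its multiplicity in $U'^{(p+1)}$. No irreducible representation occurs in both summands, and their characters agree on $\GL_N$, i.e. for $t_1=1$. Hence $c_n$ is admissible of order $n$.

We define $v_j$ and $c_j$ by descending induction. Let $v_j:=\min c_j$ if $n-j$ is even, and $v_j:=\max c_j$ if $n-j$ is odd. For $j\ge2$, let $c_{j-1}$ be obtained from $c_j$ and $v_j$ as in Lemma \ref{lAdmissible} (2). The set $L:=\{v_1,\dots,v_n\}$ satisfies $c_n(L)\ne0$, so $m$ is at least the product \eqref{dimL}.

Let $2\le j<i\le n$ with $i-j$ odd. Then $v_j$ is an endpoint of the interval $[\min c_j,\max c_j]$, and $v_i$ lies beyond the other endpoint. Lemma \ref{lAdmissible} (1) gives
$$
|v_i-v_j|\ge\frac{(j-1)d}2.
$$
The elements of $L$ strictly between $v_i$ and $v_j$ are the $v_l$ with $l<j$, and those with $j<l<i$ and $l\equiv i\pmod2$. Hence the positions of $v_i$ and $v_j$ in $L$ differ by $(i+j-1)/2$. The corresponding factor in \eqref{dimL} is thus at least
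$$
\frac{(j-1)d}{i+j-1}.
$$
If $j>n-q$, then $j-1\ge3n/4$, and this number is at least $3d/7$. There are $\lfloor q^2/4\rfloor$ pairs $n-q<j<i\le n$ with $i-j$ odd. This proves the first assertion.

For $d\ge3$ we have $3d/7\ge d^{1/5}$. Moreover $m\ge d$ for every $N$, because $m$ is a multiple of $d$. The two bounds together give $m\ge d^{\gamma N^2}$ for an absolute constant $\gamma>0$. On the other hand, the covariant formula of Theorem A has size at most $2^N(d-1)^{N(N+1)/2}\le d^{2N^2}$.
\end{proof}

\end{document}
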